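\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Short proofs on graph-null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{{\bf MR subject classification:} 28A75}

\begin{abstract}
A plane set $A$ is called {\it graph-null} if $A+\graph g$ has area zero for
some $g\colon[0,1]\to\R$. Laczkovich and M\'ath\'e constructed a continuous
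function whose graph is not graph-null. We prove their theorem in about a
page, by applying Plancherel's theorem to a function written down from the
ternary digits of its argument.

We also give short proofs of their other main results. One of these proofs
shows that continuous functions of bounded variation have graph-null graphs,
which answers their question about monotone functions.
\end{abstract}

\section{Introduction and main results}\label{s1}

A set $A\subset\R^2$ is called {\it graph-null} if $\la_2(A+\graph g)=0$ for
some function $g\colon[0,1]\to\R$. Here $\la_d$ stands for Lebesgue outer
measure in $\R^d$, and no regularity is required of $g$. The notion was
introduced by Laczkovich and M\'ath\'e \cite{LM} in connection with the Kakeya
needle problem. By Besicovitch's solution of that problem \cite{B}, a segment
can be turned around within arbitrarily small area. Chang and Cs\"ornyei
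\cite{CC} found analogues for rectifiable sets, in which suitable parts of the
set are deleted during the motion. In \cite{LM} nothing is deleted, but
vertical translations are free of charge.

\begin{defin}
A set $A\subset\R^2$ has {\it property $(\mathrm{K}^t)$} if it can be carried
to any of its translates by finitely many horizontal and vertical
translations, the horizontal ones sweeping as small an area as we please.
\end{defin}

By a {\it step set} we mean a set of the form
$$S=\bigcup_{j=1}^n\,[t_{j-1},t_j]\times\{y_j\},\qquad 0=t_0<\ldots<t_n=1 .$$
Property $(\mathrm{K}^t)$ says exactly that $\inf_S\la_2(A+S)=0$. Indeed, the
horizontal parts of any such motion from $A$ to $A+(1,0)$ contain a step set.
Conversely, any translate of $A$ is reached by running through translates of a
step set a fixed number of times, forwards or backwards, and cutting the last
run short if necessary.

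It is shown in \cite{LM} that absolutely continuous functions and typical
continuous functions have graph-null graphs. The hardest result of that paper
is that some continuous functions do not \cite[Theorem 1.11]{LM}. Our main
purpose is to give a simple proof of this.

\begin{theorem}[Laczkovich and M\'ath\'e]\label{main}
There is an $f\in C[0,1]$ whose graph is not graph-null. In fact, there is a
$c>0$ such that $\la_2(\graph f+\graph g)\ge c$ for every
$g\colon[0,1]\to\R$.
\end{theorem}

The original proof finds pseudorandom sign sequences by fourth and sixth
moment estimates, uses them to build nested unions of rectangles, and bounds
the overlaps of translates of these unions by induction on the scale. We
replace all of this by one formula. Write $x\in[0,1]$ as
$\sum_{n\ge1}d_n(x)3^{-n}$ with $d_n(x)\in\{0,1,2\}$, preferring the
terminating expansion when there are two, and put
\begin{equation}\label{phi}
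\varphi(x)=\sum_{n\colon d_n(x)=1}\frac1{n^2}.
\end{equation}
We show in Section \ref{s2} that any continuous function which agrees with
$\varphi$ on a set of positive measure will do. That section can be read
independently of the others.

Three features of the proof in \cite{LM} are kept: the reduction to step sets,
the use of an $L^2$ bound with the Cauchy--Schwarz inequality, and the passage
from a Borel function to a continuous one. Obtaining the $L^2$ bound from the
Fourier transform of a convolution is a standard method; see \cite{Ma}, and
\cite{ST} for sums of sets and curves. The product formula we use is the
classical one for infinite convolutions \cite{JW}. The new point is that for
\eqref{phi} this product decays in the vertical frequency, uniformly in the
horizontal one, for a trivial reason.

We turn to the positive results of \cite{LM}. Let $\K$ be the family of
compact subsets of $[0,1]^2$ whose projection to the $x$ axis is $[0,1]$. With
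the Hausdorff metric $d$ it is a compact metric space. The next statement is
\cite[Theorem 1.4]{LM}.

\begin{theorem}[Laczkovich and M\'ath\'e]\label{equiv}
If $A\subset\R^2$ is compact, then each of the following conditions implies
the others.
\begin{enumerate}[{\rm (i)}]
\item $A$ has property $(\mathrm{K}^t)$.
\item $\inf_g\la_2(A+\graph g)=0$, where $g$ runs through all functions
$[0,1]\to\R$.
\item $A$ is graph-null.
\item The set $\{K\in\K\colon\la_2(A+K)=0\}$ is comeager in $\K$.
\end{enumerate}
\end{theorem}

The proof in Section \ref{s3} is a condensed form of the original one, and
rests on the same idea of reducing heights modulo a small number. The use of
Baire category for Kakeya type sets goes back to K\"orner \cite{Ko}; general
results of this kind can be found in \cite{BFK}.

For curves we get more than is proved in \cite{LM}. We write
$A_x=\{y\colon(x,y)\in A\}$ for the vertical sections of a set $A$.

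\begin{theorem}\label{curves}
Let $\ga=(\ga_1,\ga_2)\colon[a,b]\to\R^2$ be continuous, and let $\ga_2$ be of
bounded variation. Then $A=\ga([a,b])$ is graph-null if and only if
$\la_1(A_x)=0$ for every $x$.
\end{theorem}

The arguments of \cite{LM} use Sawyer's theorem \cite{S} in the smooth case,
and approximation by tangents in the absolutely continuous case. Our proof,
given in Section \ref{s4}, needs no derivatives: we cut a nearly optimal step
set into short pieces and lift them by small independent random amounts.
Randomness is used in a similar spirit for projections of Cantor sets in
\cite{PS}, and for Kakeya sets in \cite{BK}.

\begin{cor}\label{bv}
If $f\in C[a,b]$ is of bounded variation, then $\graph f$ is graph-null.
\end{cor}

Indeed, the vertical sections of a graph have at most one point. In
particular, {\it continuous monotone functions have graph-null graphs}, which
settles the question posed at the end of \cite[Section 1]{LM}. We also recover
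Theorems 1.8 and 1.10 of \cite{LM}.

\begin{cor}\label{ac}
If $\ga_1$ and $\ga_2$ are absolutely continuous on $[a,b]$ and $\ga_1'\ne0$
almost everywhere, then $A=\ga([a,b])$ is graph-null.
\end{cor}

\begin{proof}
Fix $x$ and put $Z=\ga_1^{-1}(\{x\})$. Only countably many points of $Z$ are
isolated, and at the others $\ga_1'$ vanishes whenever it exists. So $Z$ is a
null set. By absolute continuity, so is $A_x=\ga_2(Z)$.
\end{proof}

\begin{cor}\label{typical}
The functions with graph-null graph form a dense $G_\delta$ subset of
$C[a,b]$.
\end{cor}

\begin{proof}
By Theorem \ref{equiv}, the set in question is
$$\bigcap_{n=1}^\infty\ \bigcup_S\ \{f\colon\la_2(\graph f+S)<1/n\},$$
where $S$ runs through the step sets. The sets in braces are open, because a
compact set of measure less than $1/n$ has a neighbourhood of measure less
than $1/n$. By Corollary \ref{bv}, the intersection contains all polynomials.
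\end{proof}

\begin{remarks}
1. The function in Theorem \ref{main} can be made explicit. Let
$$D=\{x\in[0,1]\colon\dist(3^nx,\Z)\ge2^{-n-2}\ \text{for every}\ n\ge1\}.$$
Then $D$ is compact, and $\la_1(D)\ge1-\sum_{n\ge1}2^{-n-1}=1/2$. Every digit
$d_n$ is continuous on $D$, hence so is $\varphi$. We may take $f=\varphi$ on
$D$, with $f$ linear on the gaps of $D$ and constant on the two end intervals.

2. The sets satisfying (iv) of Theorem \ref{equiv} form a $\sigma$-ideal.
Therefore any set covered by countably many graphs of continuous functions of
bounded variation is graph-null.
\end{remarks}

Our methods do not decide the following question.

{\it Is the graph of the Weierstrass function $\sum_{n\ge1}2^{-n/2}\cos(2^nx)$,
$0\le x\le 1$, graph-null?}

\section{Proof of Theorem \ref{main}}\label{s2}

The first lemma, which is the reduction to step sets made in \cite{LM},
disposes of all questions of measurability.

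\begin{lemma}\label{step}
Let $A$ be compact, let $G$ be open, and let $A+\graph g\subset G$ for some
$g\colon[0,1]\to\R$. Then $A+S\subset G$ for some step set $S$.
\end{lemma}

\begin{proof}
The sets $U_y=\{t\colon A+(t,y)\subset G\}$ $(y\in\R)$ are open, and they
cover $[0,1]$ since $t\in U_{g(t)}$. By Lebesgue's covering lemma there is an
$n$ such that each interval $[(j-1)/n,j/n]$, $1\le j\le n$, lies in some
$U_{y_j}$. These intervals and heights define $S$.
\end{proof}

For a Borel function $h\colon[0,1]\to\R$, let $\mu_h$ be the image of Lebesgue
measure on $[0,1]$ under $x\mapsto(x,h(x))$. Its Fourier transform is
$$\widehat{\mu_h}(\xi,\eta)=\int_0^1e^{i(\xi x+\eta h(x))}\,dx .$$

\begin{lemma}\label{decay}
The function $\varphi$ of \eqref{phi} satisfies, for all $\xi,\eta\in\R$,
$$|\widehat{\mu_\varphi}(\xi,\eta)|^2\le w(\eta):=(8/9)^{\frac14\sqrt{|\eta|}-1}.$$
\end{lemma}

\begin{proof}
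The digits $d_n$ are independent and uniformly distributed on $\{0,1,2\}$.
Hence
$$\widehat{\mu_\varphi}(\xi,\eta)=\prod_{n=1}^\infty
\frac{1+e^{i(s_n+t_n)}+e^{2is_n}}{3},\qquad
s_n=\frac{\xi}{3^n},\quad t_n=\frac{\eta}{n^2}.$$
Every factor has modulus at most $1$. Moreover, whatever $s$ is,
$$|1+e^{i(s+t)}+e^{2is}|^2=|2\cos s+e^{it}|^2\le5+4|\cos t|\le8
\qquad\text{if } 1\le|t|\le2 .$$
We have $1\le|t_n|\le2$ when $\sqrt{|\eta|/2}\le n\le\sqrt{|\eta|}$, and at
least $\frac14\sqrt{|\eta|}-1$ positive integers lie in this range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Luzin's theorem there is an $f\in C[0,1]$ which equals $\varphi$ on a Borel
set $D$ of positive measure. Let $g\colon[0,1]\to\R$ be arbitrary, and let $G$
be any open set containing $\graph f+\graph g$. It suffices to bound
$\la_2(G)$ from below by a positive constant. By Lemma \ref{step} there is a
Borel function $h$ with $\graph f+\graph h\subset G$.

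Let $\nu=\mu_\varphi*\mu_h$. This is the image of Lebesgue measure on
$[0,1]^2$ under the map $(x,t)\mapsto(x+t,\varphi(x)+h(t))$. The map sends
$D\times[0,1]$ into $G$, so $\nu(G)\ge\la_1(D)$.

For fixed $\eta$, the function $\xi\mapsto\widehat{\mu_h}(\xi,\eta)$ is the
Fourier transform of $e^{i\eta h}\chi_{[0,1]}$. Thus
$\int_\R|\widehat{\mu_h}(\xi,\eta)|^2\,d\xi=2\pi$ by Plancherel's theorem. As
$\widehat\nu=\widehat{\mu_\varphi}\,\widehat{\mu_h}$, Lemma \ref{decay} gives
$$\frac1{(2\pi)^2}\iint_{\R^2}|\widehat\nu|^2\,d\xi\,d\eta\le
\frac1{2\pi}\int_\R w(\eta)\,d\eta=:C<\infty .$$
By Plancherel's theorem in the plane, $\nu$ therefore has a density $p$ with
$\int p^2\,d\la_2\le C$. Now the Cauchy--Schwarz inequality yields
$$\la_1(D)^2\le\Big(\int_Gp\,d\la_2\Big)^2\le C\,\la_2(G),$$
and the theorem holds with $c=\la_1(D)^2/C$.
\end{proof}

\section{Proof of Theorem \ref{equiv}}\label{s3}

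Every step set and every member of $\K$ contains the graph of a function on
$[0,1]$. So (i)$\Rightarrow$(ii) and, by Baire's theorem,
(iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Lemma \ref{step} and outer regularity
give (ii)$\Rightarrow$(i).

It remains to prove (i)$\Rightarrow$(iv). For $\ep>0$ the set
$\{K\in\K\colon\la_2(A+K)<\ep\}$ is open, again by outer regularity and
compactness, and it is enough to show that it is dense. Fix $K_0\in\K$ and a
positive integer $n$. Divide $[0,1]^2$ into $n^2$ closed squares of side
$1/n$, and let $Q$ be the union of those which meet $K_0$. For a step set $S$
put
$$K=(S+\Lambda)\cap Q,\qquad\text{where } \Lambda=\{0\}\times\tfrac1n\Z .$$
The compact set $K$ meets every vertical segment of length $1/n$ in each of
the chosen squares. Hence $K\in\K$ and $d(K,K_0)\le\sqrt2/n$.

Let $B=A+[0,1]^2$. A translate of $\Lambda$ has at most $N=n\diam B+1$ points
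in $B$. Since $A+K\subset(A+S+\Lambda)\cap B$, we obtain
$$\la_2(A+K)\le\sum_{v\in\Lambda}\la_2\big((A+S)\cap(B-v)\big)
\le N\,\la_2(A+S).$$
The number $N$ does not depend on $S$, so by (i) we can make the right hand
side less than $\ep$. \qed

\section{Proof of Theorem \ref{curves}}\label{s4}

By Fubini's theorem, $\la_2(A+S)\ge\la_1(A_x)$ for every $x$ and every step
set $S$. In view of Theorem \ref{equiv}, this proves that the condition is
necessary. From now on we assume that $\la_1(A_x)=0$ for every $x$. Let $V$ be
the total variation of $\ga_2$, and let $|s|$ denote the length of a
segment~$s$.

\begin{lemma}\label{thin}
Let $\ep>0$, and let $s$ be a closed horizontal segment.
\begin{enumerate}[{\rm (i)}]
\item $\la_2(A+s)\le V|s|$.
\item If $|s|$ is small enough, then all vertical sections of $A+s$ have
measure at most $\ep/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut $[a,b]$ into intervals on which $\ga_1$ oscillates by at most
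$\delta$. Then $A+s$ is covered by rectangles of width $|s|+\delta$ whose
heights, the oscillations of $\ga_2$, add up to at most $V$. Let $\delta\to0$.

(ii) The sections in question are translates of the sets
$A_I=\bigcup_{x\in I}A_x$, where $I$ is a closed interval of length $|s|$. As
$r\to0$, the compact sets $A_{[x-r,x+r]}$ decrease to $A_x$. So each $x$ has
an open neighbourhood $J$ with $\la_1(A_J)\le\ep/2$. Apply Lebesgue's covering
lemma to the compact projection of $A$ on the $x$ axis: every short enough $I$
that meets this projection lies in one of these neighbourhoods. For the other
intervals $A_I$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Put $m=\inf_g\la_2(A+\graph g)$, a finite number. By Theorem \ref{equiv} we
have to show that $m=0$. Suppose that $m>0$, and let $G$ be an open set of
finite measure $M\ge m$ which contains some set $A+\graph g$.

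By Lemma \ref{step}, $G$ contains $A+S$ for a step set $S$. Since $A+S$ is
compact, there is an $\ep>0$ such that $A+S+(0,u)\subset G$ whenever
$0\le u\le\ep$. Cut $S$ into closed segments $s_1,\ldots,s_n$ of total length
$1$, all so short that Lemma \ref{thin}(ii) applies. Choose $u_1,\ldots,u_n$
independently and uniformly from $[0,\ep]$, and put
$$E_j=A+s_j+(0,u_j),\qquad E=E_1\cup\ldots\cup E_n .$$
Then $E\subset G$. Also $\la_2(E)\ge m$, because $E$ is the sum of $A$ and a
step set.

Let $p_j(z)$ be the probability that $z\in E_j$. Lemma \ref{thin} and Fubini's
theorem give
$$p_j(z)\le\frac12,\qquad
\int_{\R^2}\sum_{j=1}^np_j\,d\la_2=\sum_{j=1}^n\la_2(A+s_j)\le V .$$
By convexity, $1-p\ge4^{-p}$ for $0\le p\le1/2$. So the probability that
$z\notin E$ is $\prod_j(1-p_j(z))\ge4^{-\sum_jp_j(z)}$. Integrating over $G$
and using Jensen's inequality, we find that
$$M-m\ \ge\ \mathbb{E}\,\la_2(G\setminus E)\ \ge\
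\int_G4^{-\sum_jp_j}\,d\la_2\ \ge\ M\,4^{-V/M}\ \ge\ m\,4^{-V/m}.$$
The last number is positive and independent of $G$. But $G$ can be chosen with
$M$ arbitrarily close to $m$, a contradiction.
\end{proof}

\end{document}
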